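\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{them}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\def\dif{\partial}
\def\ep{\epsilon}
\def\ga{\gamma}
\def\om{\omega}
\def\R{{\mathbb R}}
\def\op#1{{\rm op}(#1)}
\def\RE{{\rm Re}\,}
\def\IM{{\rm Im}\,}
\def\cS{{\mathcal S}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\cA{{\mathcal A}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}

\begin{document}

\title{Optimal loss of derivatives for operators with\\ triple effectively hyperbolic characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nishitani completed the proof of Ivrii's conjecture: if all singular points of the characteristic variety, triple ones included, are effectively hyperbolic, the Cauchy problem is well posed for every lower order term. We find the best possible bound for the loss of derivatives in this theorem. Let $\nu$ be the supremum of $|\IM P_{sub}|/e$ over the singular points, where $e$ is the positive eigenvalue of the Hamilton map. Then the loss is at most $\max\{2/3,\nu+1/6\}$, and this value is attained for every $\nu\geq0$. We also find the least loss that a triple characteristic can cause, and show that it is the exact loss for the operators of Bernardi, Bove and Petkov.
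\end{abstract}

{\footnotesize Keywords: Ivrii's conjecture, triple characteristic, effectively hyperbolic, loss of derivatives, Weyl calculus.}

{\footnotesize Mathematics Subject Classification 2020: Primary 35L30, Secondary 35B65}

\section{Introduction}

We study the Cauchy problem in $t\geq0$ for
\[
P=D_t^m+\sum_{j<m,\ j+|\alpha|\leq m}a_{j,\alpha}(t,x)D_x^\alpha D_t^j,
\]
whose coefficients are $C^\infty$ near the origin of $\R^{1+d}$. The lower order coefficients may be complex. The principal symbol $p$ is assumed to satisfy
\begin{equation}\label{hyp}
\text{$p(t,x,\cdot,\xi)$ has only real roots for $(t,x)$ near $(0,0)$, $t\geq0$, $\xi\in\R^d$.}
\end{equation}
At a singular point $z$, where $p=dp=0$, the linearization $F_p(z)$ of the Hamilton field $H_p$ is called the Hamilton map. The point is effectively hyperbolic if $F_p(z)$ has real eigenvalues $\pm e(z)$ with $e(z)>0$. Our second assumption is
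\begin{equation}\label{eff}
\text{every singular point $(0,0,\tau,\xi)$ with $\xi\neq0$ is effectively hyperbolic.}
\end{equation}
Then the roots have multiplicity at most three, and a triple root is a singular point \cite[Lemma 8.1]{IP}. With $P_{sub}$ the subprincipal symbol, put
\[
\nu(z)=\frac{|\IM P_{sub}(z)|}{e(z)},\qquad
\mu(z)=-\,{\rm sgn}(\dif_\tau^3p(z))\frac{\IM P_{sub}(z)}{e(z)}\quad\text{($z$ triple)}.
\]

Let $\|u(t)\|_{(s)}=\sum_{j<m}\|D_t^ju(t)\|_{H^{s+m-1-j}}$. We call $\ell\geq0$ \emph{admissible} if there are $T>0$ and a neighborhood $U$ of $x=0$ such that, for every $s\in\R$,
\begin{equation}\label{est}
\|u(t)\|_{(s-\ell)}\leq C_s\Big(\|u(t')\|_{(s)}+\int_{t'}^t\|Pu\|_{H^s}\Big),\qquad 0\leq t'\leq t\leq T,
\end{equation}
for all $u\in C_0^\infty([0,T]\times U)$. The \emph{loss} $\ell(P)$ is the infimum of the admissible $\ell$. It is $0$ for strictly hyperbolic operators.

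Ivrii and Petkov \cite{IP} showed that \eqref{eff} is necessary for well-posedness with arbitrary lower order terms, and that the loss must grow with $\nu(z)$. Ivrii conjectured sufficiency. For double characteristics this was proved in special cases by Oleinik, Ivrii and Melrose \cite{O,I,Me}, and in general by Iwasaki and Nishitani \cite{Iw,N1}; see also \cite{N3}. The known loss there is $\sup|P_{sub}|/e$ plus a constant, as recalled in \cite[\S1.1]{BBP}.

For triple characteristics write $p=\tau^3-a\tau-b$ and $\Delta=4a^3-27b^2$. Ivrii \cite{I} treated smoothly factorized symbols. Bernardi, Bove and Petkov \cite{BBP} treated a class in which $\Delta\geq ca^3$, with a loss $\frac{13}{3}\sup|P_{sub}|/e+C$, and asked whether $13/3$ can be replaced by $1$. Nishitani and Petkov \cite{NP,NP2} weakened the condition on $\Delta$, in particular to
\begin{equation}\label{E}
\Delta\geq c\,t\,a^2\quad\text{near the triple point, for }t\geq0,\ |\xi|=1 .
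\end{equation}
For general $m$, \eqref{E} refers to the cubic factor of $p$, translated in $\tau$ so that its roots sum to zero. Finally Nishitani \cite[Theorem 1.1]{N2} removed all extra conditions. He proved that, under \eqref{hyp} and \eqref{eff}, $Pu=f$ is locally solvable with
\begin{equation}\label{Nish}
t^{-n+1/2}\langle D\rangle^sf\in L^2\ \Longrightarrow\ t^{-n-1/2}\langle D\rangle^{s+m-j-\ell'}D_t^ju\in L^2\quad(j<m),
\end{equation}
where $n=12\sqrt2\,\sup|P_{sub}|/e+\bar C^*$ and $\ell'=k(n+2)$. Here $\bar C^*$ depends on $p$ and $k$ counts singular points.

For a multiple root $z=(0,0,\tau,\xi)$, $\xi\ne0$, define
\[
L(z)=\begin{cases}1/3&\text{if $z$ is not singular},\\
\max\{1/2,\ \nu(z)\}&\text{if $z$ is a double singular point},\\
\max\{2/3,\ \nu(z)+1/6\}&\text{if $z$ is triple}.\end{cases}
\]
Put $L(z)=0$ for simple roots, and $L_*=\sup L(z)$. Our results are as follows.

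\begin{them}\label{T1}
Assume \eqref{hyp} and \eqref{eff}. Then every $\ell>L_*$ is admissible. In particular
\[
\ell(P)\leq\max\Big\{\frac23,\ \frac16+\sup\frac{|\IM P_{sub}|}{e}\Big\}.
\]
Moreover $T$ and $U$ can be chosen with the following property. For all $s$, $t'\in[0,T)$, $u_j\in H^{s+m-1-j}$ and $f\in L^1((t',T);H^s)$ there is $u$ with $D_t^ju\in C([t',T];H^{s-\ell+m-1-j})$, $j<m$, such that $Pu=f$ and $D_t^ju(t')=u_j$ over $U$. It does not depend on $s$, and it satisfies \eqref{est} with $u_j$ and $f$ on the right-hand side.
\end{them}

Hardy's inequality $\|t^{-n-1/2}\int_0^tg\|_{L^2}\leq n^{-1}\|t^{-n+1/2}g\|_{L^2}$ now gives

\begin{cor}
Statement \eqref{Nish} holds for every $n>0$ and every $\ell'>1+L_*$.
\end{cor}

The bound of Theorem \ref{T1} cannot be lowered for any value of $\sup|\IM P_{sub}|/e$.

\begin{them}\label{T2}
Let $d=2$ and $\mu\geq0$. The operator
\[
P=(D_t-D_{x_1})(D_t^2-t|D_x|^2)-i(\mu+\tfrac12)|D_x|^2
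\]
satisfies \eqref{hyp} and \eqref{eff}, with $\mu(z)=\mu$ at its singular points over the origin, and $\ell(P)=\max\{2/3,\mu+1/6\}$.
\end{them}

\begin{them}\label{T3}
Assume \eqref{hyp} and \eqref{eff}, and let $z$ be a triple root over the origin. Then
\[
\ell(P)\geq L_0(z):=\max\Big\{\frac23,\ \frac{1+2\mu(z)}3,\ \frac{1-\mu(z)}3\Big\}.
\]
If \eqref{E} holds at $z$, then $L(z)$ may be replaced by $L_0(z)$ in Theorem \ref{T1}. Hence $\ell(P)=\sup L_0(z)$ if singular points over the origin exist and are all triple and subject to \eqref{E}.
\end{them}

This answers the question of \cite{BBP}. A triple point with $|\mu|\leq1/2$ always costs exactly $2/3$ of a derivative. For $\mu>1/2$ the cost lies between $(1+2\mu)/3$ and $\mu+1/6$, and both ends occur, so $\mu$ does not determine it. We do not obtain a formula for $\ell(P)$ valid for every operator, and we do not claim that the upper bound is attained when $\mu<-1/2$.

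\section{Outline of the proof of Theorem \ref{T1}}

We work at frequencies of size $1/h$. Write $X=(x,\xi)$, $\op f=f^w(x,hD_x)$, $\op f\op g=\op{f\#g}$ and $\{f,g\}=H_fg$. We often identify a symbol with its operator.

Given $r_0\geq h^{1/2}$, put $\hbar=h/r_0^2$. A \emph{weight} is a function $w>0$ with $w(X)\leq Cw(Y)(1+|X-Y|/r_0)^C$. The class $S(w)$ is defined by $|\dif_X^\alpha f|\leq C_\alpha wr_0^{-|\alpha|}$, and is denoted by $S_{1/2}(w)$ when $r_0=h^{1/2}$. After a dilation by $r_0$ this is the usual semiclassical calculus with parameter $\hbar$, so the following facts hold \cite[Chapters 4 and 8]{Z}.
\begin{enumerate}
\item[(C1)] If the derivatives of order $k$ of $f$ and $g$ lie in $S(w_1)$ and $S(w_2)$, the expansion of $f\#g$ by terms of order $<k$ has remainder in $S(h^kw_1w_2)$.
\item[(C2)] Elements of $S(1)$ are bounded on $L^2$, and small perturbations of $I$ in $S(1)$ are invertible in $S(1)$. Hence, for small $\hbar$, a scalar $f\in S(w)$ with $|f|\geq cw$ has an inverse in $1/f+S(\hbar/w)$.
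\item[(C3)] If $B\in S(w)$ is Hermitian, $B\leq-cw$ and $\hbar$ is small, then $\op B\leq0$.
\end{enumerate}
An operator of norm $O(h^{-C})$ is \emph{negligible in $\Omega$} if its products on either side with $\op f$, $f\in C_0^\infty(\Omega)$, are $O(h^\infty)$. The polynomial $\sum f_l\tau^l$ is called the symbol of $\sum\op{f_l}(hD_t)^l$.

In Section \ref{sec:proof} the problem is reduced, near a point $X_0$, to operators $P$ of order $m\leq3$ with symbol $p+hq$, where
\begin{equation}\label{red}
p=\tau,\qquad p=\tau^2-a(t,X)\qquad\text{or}\qquad p=\tau^3-a(t,X)\tau-b(t,X).
\end{equation}
Here $\deg q<m$, all coefficients are bounded in $C_b^\infty$, and $z=(t,\tau,X)=(0,0,X_0)$ is a root of multiplicity $m$. We have $P_{sub}=q+\frac i2\dif_t\dif_\tau p+O(h)$. Write $Pu=0$ as $\dif_t\mathbf u=\cA\mathbf u$, with $\mathbf u=((hD_t)^lu)_{l<m}$. The main step is

\begin{prop}\label{P:main}
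Let $\ell>L(z)$, or let $\ell>L_0(z)$ if $z$ is triple and \eqref{E} holds. There are $T>0$, a neighborhood $\Omega$ of $X_0$ and, for small $h$, invertible operators $\cN(t)$, $0\leq t\leq T$, with these properties.

{\rm(a)} $\cN\in S_{1/2}(h^{-\ell})$ and $\cN^{-1}\in S_{1/2}(1)$. They are smooth in $t$ except at one time $t_0$, where $\cN(t_0+)\cN(t_0-)^{-1}\in S_{1/2}(1)$.

{\rm(b)} For $t\neq t_0$, modulo operators negligible in $\Omega$,
\[
\cN(\dif_t-\cA)\cN^{-1}=\dif_t-\op{i\Lambda/h+B}.
\]
Here $\Lambda$ is real and diagonal, $\nabla_X\Lambda\in S_{1/2}(1)$, $B\in S_{1/2}(h^{-1/2}t^{-3/4})$, and $\RE\op B\leq\lambda(t)$ with $\int_0^T\lambda\leq C$.
\end{prop}

We call $i\Lambda/h+B$ the generator. The value of $L(z)$ has the following explanation. Along a simple root the amplitude behaves like $|\dif_\tau p|^{-1/2}\exp\int\IM P_{sub}\,dt/\dif_\tau p$. Passing through a crossing of two roots can therefore cost $h^{-\nu}$. Near a triple point, the middle root may first leave a Tricomi point on $t=0$, where $|\dif_\tau p|^{-1/2}\simeq h^{-1/6}$, and only then cross the third root.

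In Section \ref{sec:symb} we regularize $p$ and construct a time function $\Psi$ which locates the crossing. In Section \ref{sec:diag} we diagonalize the system and remove the coupling wherever the roots are far enough apart. In Section \ref{sec:energy} we choose weights which match the remaining growth up to a relative error $\ep$. Section \ref{sec:proof} patches the microlocal results without further loss, and Section \ref{sec:lower} proves the lower bounds.

The functions $\om,\phi,\kappa$ below, the localization of symbols and the use of a time function come from Nishitani \cite{N1,N2,N3}. The unknowns of Section \ref{sec:diag} write the classical B\'ezout form, also used in \cite{N2}, as a sum of squares. A second diagonalization outside a degenerate zone is a known way to find sharp losses for degeneracies at $t=0$; see \cite{Y,DW}.

\section{Construction of $\Psi$ and localized symbols}\label{sec:symb}

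Until Section \ref{sec:end} the point $z$ is singular and $t\geq t_0$, with $t_0$ defined below. A dilation of $t$ makes $e=1$ if $m=3$, and $e=2$ if $m=2$. We write $\mu=\mu(z)$ and $\nu=\max\{1/2,\nu(z)\}$.

Five parameters are chosen in this order: $\ep$ small, $K$ large, $M$ large, $\varrho$ small, $h$ small. Constants in $\lesssim$, $O(\cdot)$ and in symbol classes do not depend on them unless we say so. We take $T\leq\varrho^2$. Fix $\chi\in C_0^\infty((-2,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$.

Let $\Omega$ and $\Omega'$ be the balls of radii $\varrho/2$ and $\varrho$ about $X_0$. Choose a map $\pi$ from $\R^{2d}$ to the ball of radius $2\varrho$, equal to the identity on $\Omega'$, with $|\dif^\alpha\pi|\lesssim\varrho^{1-|\alpha|}$ for $\alpha\ne0$. Each function of $X$ below is defined near $X_0$ and then composed with $\pi$. This changes $P$ negligibly in $\Omega$. It preserves our symbol estimates, because all length scales in $X$ that occur are $\lesssim\varrho$. Exact values of Poisson brackets are used only in $\Omega'$.

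We use Glaeser's inequality in this form: if $f\geq0$ for $t\geq0$ and $f$ has bounded second derivatives, Taylor's formula gives
\begin{equation}\label{Gl}
|\nabla_Xf|\lesssim\sqrt f,\qquad -C\sqrt f\leq\dif_tf\leq C(\sqrt f+f/t).
\end{equation}

\subsection{Triple characteristics}

Here $a=O(t+|X-X_0|^2)$ and $b=O(a^{3/2})$, so $e=\dif_ta(0,X_0)$ and $\dif_ta=1+O(\varrho)$. Put $\sigma=a$ and $\alpha=a(0,\cdot)$. Let $\cC(\sigma^k)$ be the class defined by $|\dif_t^i\dif_X^\beta f|\lesssim\sigma^{k-i-|\beta|/2}$.

A smooth function which is $O(\sigma^{k/2})$ for $t\geq0$, with $k=2$ or $3$, lies in $\cC(\sigma^{k/2})$. Indeed, $a\simeq\sigma$ on a box with sides $\sigma$ in $t$ and $c\sqrt\sigma$ in $X$. Rescale this box to unit size and divide the function by $\sigma^{k/2}$. The result is bounded together with its derivatives of order $\geq k$, and interpolation bounds the others. Thus $a\in\cC(\sigma)$ and $b\in\cC(\sigma^{3/2})$.

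The Hessian of $p$ in $(t,\tau)$ is nondegenerate at $z$. So $p$ has a unique nearby critical point $(\psi(X),\tau_c(X))$ in $(t,\tau)$, smooth in $X$. Since $\dif_tb(0,X)=O(\sqrt\alpha)$, we have $\tau_c=O(\sqrt\alpha)$. The equation $3\tau_c^2=a(\psi,X)$ then gives $\psi=O(\alpha)$ and
\[
\Psi:=t-\psi\in\cC(\sigma),\qquad \Psi\leq2\sigma .
\]
Define
\begin{gather*}
t_0=\ep^{-2}h^{2/3},\qquad \delta^2=h\sqrt\sigma,\qquad r_0=(h/\varrho)^{1/2},\qquad \hat a=a+h\sigma^{-1/2},\\
\hat p=\tau^3-\hat a\tau-b,\qquad \ga^2=\frac{4\hat a^3-27b^2}{3\hat a},\qquad\theta=\ga\,\dif_t\ga .
\end{gather*}
Then $\hbar=\varrho$ and $\delta^2/\sigma^2\lesssim\ep^3$. Also $\ga^2=\Delta/3a+g$, where $g\simeq\delta^2$ and $g\in\cC(\delta^2)$.

\begin{lem}\label{L:cross}
There is $c>0$ such that, if $\varrho\leq\ep_1\leq c$ and $\ga+|\theta|\leq\ep_1\sigma$, then
\[
\theta=\Psi+O(\ep_1)(|\Psi|+\ga),\qquad \ga\geq-\Psi-O(\ep_1\ga).
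\]
\end{lem}

\begin{proof}
Fix $X$ and put $f=\Delta/3a$. Then $f\leq\ga^2$ and $f'=2\theta+O(\ep_1\ga)$. Let $y=\pm\sqrt{a/3}$ be the critical point of $p(t,\cdot)$ whose critical value $v=p(t,y)$ has the smaller modulus. The other critical value is $v+4y^3$, and $f=-3v(v+4y^3)/y^2$. Hence $v=O(\ep_1^2|y|^3)$ and
\[
f=-12yv(1+O(\ep_1^2)),\qquad f'=-12yv'(1+O(\ep_1^2))+O(\ep_1\ga).
\]
In particular $yv'=O(\ep_1\sigma)$. Now $v'=(\dif_tp)(t,y)$ and $v''=\dif_t^2p-(\dif_ta)^2/6y$. Therefore $-6y(t)v''(t_1)=1+O(\ep_1)$ for $|t_1-t|\lesssim\ep_1\sigma$, and $v'$ vanishes at some such $t_1$. By uniqueness of the critical point, $t_1=\psi$. Thus $-6yv'=\Psi(1+O(\ep_1))$, which proves the first claim.

If $\Psi<0$ then $\psi>0$, and hyperbolicity at time $\psi$ gives $-yv(\psi)\geq0$. Taylor's formula at $\psi$ yields $f\geq\Psi^2(1-O(\ep_1))$.
\end{proof}

\subsection{Double characteristics}

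Here we put $\sigma=1$, $t_0=h$ and $r_0=\delta=Mh^{1/2}$, so that $\hbar=M^{-2}$. We take $\varrho\leq M^{-2}$. Let $p_2=\tau^2-a_2$ be the quadratic part of $p$ at $z$. Then $a_2\geq0$.

Let $v_\pm$ be real eigenvectors of $F_p(z)$ with eigenvalues $\pm2$. They satisfy $p_2(v_\pm)=0$. A null vector of $p_2$ with zero $\tau$ component minimizes $a_2$, and so lies in the kernel of $F_p$. We may therefore normalize the $\tau$ components of $v_\pm$ to be $1/2$. The $t$ components are then $\pm1/2$, and
\[
v=v_++v_-=\dif_\tau+v',\qquad w=v_+-v_-=\dif_t+w',\qquad v',w'\in\R^{2d}.
\]
We have $F_pv=2w$, $F_pw=2v$ and $p_2(v)=a_2(w)>0$, and $v,w$ are orthogonal for $p_2$. Hence $k:=a_2(v')<1$ and $a_2(w\pm v')=1$. Put
\[
\Psi=\tfrac12\dif_wa,\qquad \beta=\tfrac12\dif_{v'}a .
\]
Since $\dif_wp=-2\Psi$ and $\dif_vp=2(\tau-\beta)$,
\begin{equation}\label{Ham}
H_\Psi=-v+O(\varrho),\qquad H_{\tau-\beta}=w+O(\varrho).
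\end{equation}
By \eqref{Gl}, $\dif_ta=2\Psi+O(\sqrt a)$. Expanding $a\geq0$ in the direction $v'$ gives $\beta^2\leq k_1a$ for a fixed $k_1\in(k,1)$. Define
\begin{gather*}
\eta=\delta\chi(\Psi/\delta)^2,\qquad \ga^2=a+(1-k)\eta^2+\delta^2\chi(t/\delta),\\
\hat p=\tau^2-\ga^2,\qquad\theta=\ga\,\dif_t\ga=\Psi+O(\ga).
\end{gather*}
We have $\ga\gtrsim\delta$, because $|\Psi|\lesssim\sqrt a+a/t$. To the roots $\tau_\pm=\pm\ga$ we attach
\[
c_\pm=1\mp\beta/\ga\simeq1,\qquad \ga_\pm=c_\pm\ga .
\]
For $m=3$ we put $c_j=1$, $\ga_j=\ga$ and $\eta=0$. Expanding $a\geq0$ at the points $(t,X)+\ga(w\pm v')$, and using $a\leq\ga^2$, we get for $m=2$
\begin{equation}\label{onesided}
\ga_\pm\geq-\Psi-O(\varrho\ga).
\end{equation}

\subsection{Estimates of the roots}

In both cases set
\[
\om=\sqrt{\Psi^2+\delta^2},\quad\phi=\om+\Psi,\quad\kappa=\frac1t+\frac1\om,\quad r=\frac{\min\{\ga,\om\}}{\sqrt\sigma},\quad r_1=\frac\ga{\sqrt\sigma}.
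\]
Let $r_2=\sqrt\sigma$ if $m=3$ and $r_2=\ga$ if $m=2$, so that $\ga=r_1r_2^{m-2}$. Let $\cS(w)\subset S(w)$ be the class defined by $|\dif_t^i\dif_X^\beta f|\lesssim w\kappa^ir^{-|\beta|}$. Denote the roots of $\hat p$ by $\tau_j$, and write $\hat p'=\dif_\tau\hat p$.

\begin{lem}\label{L:symb}
We have $r\gtrsim r_0$ and
\begin{equation}\label{theta}
-C\ga\leq\theta\leq C(\ga+\ga^2/t),\qquad 1/\ga\lesssim\kappa,\qquad1/r\lesssim\sqrt\sigma\,\kappa .
\end{equation}
Each of $\sigma,\delta,\ga,\om,\phi,\kappa$ is a weight $w$ with $w\in\cS(w)$. Moreover $(\tau_j-\tau_k)^{-1}\in\cS(1/r_1)$ for $j\neq k$, and
\begin{equation}\label{roots}
\tau_j\in\cS(r_2),\quad\nabla_X\tau_j\in\cS(1),\quad\dif_t\tau_j\in\cS(r_1\kappa),\quad1/\hat p'(\tau_j)\in\cS(1/\ga).
\end{equation}
\end{lem}

\begin{proof}
The bound on $r$ follows from $\ga,\om\gtrsim\delta$. Apply \eqref{Gl} to $a$ if $m=2$, and to $\ga^2\in\cC(\sigma^2)$ on rescaled boxes if $m=3$. This gives the bounds for $\theta$, and $|\nabla_X\ga|\lesssim\sqrt\sigma$. If $\ga\leq ct$ with $c$ small, then $|\theta|\lesssim\ga$. Hence $\om\lesssim\ga$, by Lemma \ref{L:cross} or by $\theta=\Psi+O(\ga)$. This proves \eqref{theta}.

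For $m=3$ the derivatives of $\ga^2$ of order $n=i+|\beta|\geq2$ are $O(\sigma^{2-n+|\beta|/2})$, and $\ga\lesssim\sigma$. For $m=2$ they are $O(\varrho^{2-n})$, plus terms $O(\delta^{2-n})$ supported where $\om\simeq\delta$ or, for pure $t$ derivatives, where $t\simeq\delta$. Thus $\ga\in\cS(\ga)$ and $\nabla_X\ga\in\cS(\sqrt\sigma)$. For $\om$ and $\phi$ use $\Psi/\delta\in\cS(\om/\delta)$ and $\phi=\delta\exp{\rm arsinh}(\Psi/\delta)$. The weight property holds because $\sqrt\sigma$, $\ga/\sqrt\sigma$ and $\om/\sqrt\sigma$ are Lipschitz and $\gtrsim r_0$, and $|\nabla_X(\Psi/\delta)|\lesssim1/r_0$.

It remains to treat the roots for $m=3$. Where $\ga\geq c\sigma$ they are well separated and lie in $\cC(\sigma^{1/2})$. Where $\ga\leq c\sigma$ they are $-2y_0$ and $y_0\pm y_1$, with $y_0\in\cC(\sigma^{1/2})$, $|y_0|\simeq\sqrt\sigma$, $y_1^2=\hat a-3y_0^2$, and
\begin{equation}\label{pair}
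\ga=\frac{2y_1(9y_0^2-y_1^2)}{\sqrt{3\hat a}},\qquad|\hat p'(y_0\pm y_1)|=2y_1|3y_0\pm y_1|.
\end{equation}
So $y_1/\ga$ is an elliptic element of $\cC(\sigma^{-1/2})$, and the estimates follow.
\end{proof}

\section{System with diagonal principal part}\label{sec:diag}

\subsection{A preliminary conjugation}

For $m=3$ we simply write the symbol of $P$ as $\hat p+h(q+\sigma^{-1/2}\tau)$, and rename the bracket $q$. For $m=2$ the term $\eta^2$ in $\hat p$ is produced by a conjugation. Let $hG_0'(\Psi)=\eta$, $G_0(0)=0$ and $W=\op{e^{-G_0(\Psi)}}$. Put $\lambda_1(t)=1+h^{-1/2}\mathbf 1_{t\leq2\delta}$.

\begin{lem}\label{L:conj}
Let $m=2$. Then $W^{\pm1}\in S_{1/2}(1)$ and, modulo operators negligible in $\Omega$, $WPW^{-1}$ has the symbol
\[
\hat p-2i\eta(\tau-\beta)+h(q+q'+q'').
\]
The coefficients of $\tau^l$, $l=0,1$, satisfy $q_l'\in S(\ga^{1-l}\delta/\om^2)$ and $q_l''\in S_{1/2}(\ga^{1-l}\lambda_1)$. The bounds for $W^{\pm1}$ and $q''$ may depend on $M$ and $\varrho$.
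\end{lem}

\begin{proof}
In this proof $O(h^j)$ means an element of $S_{1/2}(h^j)$, with bounds depending on $M$ and $\varrho$. If $f_1,f_2$ are $C_b^\infty$ functions of $\Psi/h^{1/2}$, then
\begin{equation}\label{comm}
f_1\#f_2=f_1f_2+O(h^{1/2}),
\end{equation}
and the remainder has the same bound after applying $h^{1/2}\dif_t$. To see this, replace $\Psi(X+h^{1/2}Y)/h^{1/2}$ by its affine part in $Y$ in the oscillatory integral defining $f_1\#f_2$. The amplitude changes by $h^{1/2}$ times an amplitude of polynomial growth. For functions of the same affine function, $\#$ is the ordinary product.

Let $f=e^{-G_0(\Psi)}$. By \eqref{comm} and (C2), $W^{-1}=1/f+O(h^{1/2})$. Put $a'=\{\Psi,a\}\in S_{1/2}(\ga)$ and $a''=\{\Psi,a'\}$. By (C1),
\[
f\#a-a\#f=i\eta fa'+O(h^{3/2})=ia'\#(\eta f)+\tfrac12a''(h\eta'-\eta^2)f+O(h^{3/2}),
\]
where $\eta'=d\eta/d\Psi$. Multiply by $W^{-1}$, use \eqref{comm}, and expand $a'\#\eta$. The terms with $\eta'$ cancel, and
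\[
W\op aW^{-1}=a+i\eta a'-\tfrac12\eta^2a''+S_{1/2}(h\ga).
\]
In the same way $W(hD_t)W^{-1}=hD_t-i\eta\dif_t\Psi+O(h)$. Its square has the symbol
\[
(\tau-i\eta\dif_t\Psi)^2-h\dif_t(\eta\dif_t\Psi)+O(h)\tau+O(h^{3/2}).
\]
The lower order part $hq$ changes by $O(h^{3/2})\tau+O(h^{3/2})$.

By \eqref{Ham}, in $\Omega'$ we have $\dif_t\Psi=1+O(\varrho)$, $a'=-2\beta+O(\varrho)\nabla_Xa$ and $a''=2k+O(\varrho)$. We put these deviations, cut off to $\Omega'$, and the term $h\dif_t(\eta\dif_t\Psi)$ into $hq'$. They are supported where $\om\simeq\delta$, and $\varrho\eta/h\leq\varrho M^2/\delta\leq1/\delta$. The other remainders and $\delta^2\chi(t/\delta)$ form $hq''$.
\end{proof}

For $m=2$ we replace $u$ by $Wu$ from now on. This multiplies $\mathbf u$ by a triangular matrix which lies in $S_{1/2}(1)$ together with its inverse.

\subsection{Diagonalization}

Let $p_j=\hat p/(\tau-\tau_j)=\sum_lN_{jl}\tau^l$ and $\Lambda={\rm diag}(\tau_j)$.

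\begin{lem}\label{L:frame}
Assume \eqref{roots}, $r_0\lesssim r\lesssim r_1$ and $1/r\lesssim\kappa$, and let $\hbar$ be small. Then $\op N$ is invertible, and row $l$ of its inverse lies in $S(r_2^l/\ga)$. If $q_l\in S(w\ga r_2^{-l})$, then $\op N$ transforms the system of $\hat p+hq$ into one with generator $i\Lambda/h+R+S(\hbar(\kappa+w))$, where
\begin{equation}\label{R}
R_{jk}=\frac{(\dif_tp_j-\frac12\{\tau_j,p_j\}-iq)(\tau_k)}{\hat p'(\tau_k)} .
\end{equation}
\end{lem}

\begin{proof}
Put $n_l=r_2^l/\ga$. Then $(N^{-1})_{lk}=\tau_k^l/\hat p'(\tau_k)\in\cS(n_l)$, while $\nabla_XN_{jl}\in\cS(1/r_1n_l)$ and $\dif_tN_{jl}\in\cS(\kappa/n_l)$. By (C1), $N\#N^{-1}=I+S(\hbar)$. The same holds for $N^{-1}\#N$ after conjugation by ${\rm diag}(n_l)$. So $\op N$ has an inverse, and row $l$ of it differs from that of $N^{-1}$ by $S(\hbar n_l)$.

The symbol of $(hD_t-\op{\tau_j})\op{p_j}$ is
\[
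\hat p+\frac hi\Big(\dif_tp_j-\frac12\{\tau_j,p_j\}\Big),
\]
up to a polynomial whose $l$th coefficient lies in $S(h^2/r^3n_l)\subset S(h\hbar\kappa/n_l)$. Composing with the inverse of $\op N$ gives \eqref{R}.
\end{proof}

We apply the lemma with $w=1/\ga$, so that $R\in\cS(\kappa)$. For $m=2$ we apply it separately to the other terms of Lemma \ref{L:conj}. They add to the generator
\begin{equation}\label{extra}
-\frac\eta h(c_k)_{j,k}+S(\delta/\om^2)+S_{1/2}(\lambda_1).
\end{equation}
Here we used that the first term lies in $S(M^2\delta/\om^2)$ and $\hbar M^2=1$. The last term keeps its class under all later conjugations, and $\int\lambda_1$ is bounded in $h$. It only contributes to $\lambda(t)$ in Proposition \ref{P:main}, and we omit it.

When a root $\tau_j$ is understood, write $\dot f=\dif_tf-\{\tau_j,f\}$. At $\tau=\tau_j$ we have $\dif_t\dif_\tau\hat p=\dif_tp_j-\dif_t\tau_j\,\dif_\tau p_j$. Hence
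\begin{equation}\label{Rjj}
\RE R_{jj}=\frac12\big(\log|\hat p'(\tau_j)|\big)^{\textstyle\cdot}+\frac{\IM P_{sub}(z)+O(\ep)}{\hat p'(\tau_j)} .
\end{equation}
The term $\sigma^{-1/2}\tau$ in $q$ is real and does not appear here. Next, $(\dif_tp_j)(\tau_k)/\hat p'(\tau_k)$ equals $\dif_t\tau_k/(\tau_j-\tau_k)$ for $k\neq j$, and $-\sum_{l\neq j}\dif_t\tau_l/(\tau_j-\tau_l)$ for $k=j$. By \eqref{pair},
\begin{equation}\label{RJ}
R=\frac\theta{2\ga^2}J+O(1/\ga),
\end{equation}
where $J$ is $\bigl(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\bigr)$ on the two closest roots and zero elsewhere.

\subsection{Removal of the coupling}

Let $\chi_1=\chi(\Psi/2\delta)$. Let $\chi_2=\chi(\delta^2\kappa/\ep\ga)$, multiplied by $1-\chi_1$ if $m=2$. Put
\[
Q_{jj}=0,\qquad Q_{jk}=\frac{h\chi_2R_{jk}}{i(\tau_j-\tau_k)}\quad(j\neq k).
\]
Since $h/r_1\leq\delta^2/\ga$, we have $Q\in\cS(\ep)$, so $I+\op Q$ is invertible. By (C1), $\frac ih(Q\#\Lambda-\Lambda\#Q)$ is $-\chi_2$ times the off-diagonal part of $R$, modulo $S(\ep\kappa)$. Also $\dif_tQ$, $Q\#R$ and $R\#Q$ lie in $S(\ep\kappa)$.

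Thus conjugation by $I+\op Q$ replaces $R$ by $R'+S(\ep\kappa)$, where
\[
R'_{jj}=R_{jj},\qquad R'_{jk}=(1-\chi_2)R_{jk}\quad(j\neq k).
\]
It preserves the form \eqref{extra}, because $Q\eta=0$. Put
\[
A=\delta^2(|\theta|+\ga)/\ga^3 .
\]
Where $\delta^2\kappa/\ga\geq\ep$, \eqref{RJ} gives $|R|\lesssim A\kappa/\ep$. Where $m=2$ and $\chi_1\neq0$, it gives $|R|\lesssim\delta/\om^2$. Therefore
\begin{equation}\label{off}
R'_{jk}=O(\ep\kappa+\delta/\om^2)\quad(j\neq k)\qquad\text{wherever }A\leq\ep^2 .
\end{equation}

\section{Weighted energy estimates}\label{sec:energy}

\subsection{The weights}

Choose a smooth function $\Theta$ with $0\leq y\Theta'(y)\leq1$, equal to $\log y$ for $y\leq2\ep$ and constant for $y\geq4\ep$. Choose a smooth convex function $n$, equal to $0$ for $y\leq1$ and to $y-1-\ep$ for $y\geq1+2\ep$. Put $\phi_j=\phi-\ga_jn(\Psi/\ga_j)$, so that $\phi/2\leq\phi_j\leq\phi$, and
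\[
G_j=\tfrac12\log\ga+\tfrac12\Theta(\ga/\phi)+\nu(1-\chi_1)\log\phi_j+\chi_1\big(\nu\log\phi-\tfrac12\log c_j\big).
\]
Then $G_j-G_k=O(1)$. With constants depending on $\ep$, $e^{\pm G_j}\in\cS(e^{\pm G_j})$ and
\begin{equation}\label{size}
e^{G_j}\simeq\ga^{1/2}\phi^\nu\min\{1,\ga/\phi\}^{1/2}.
\end{equation}
Let $\kappa_1=\delta/\om^2+\alpha/\sigma^2$, where $\alpha$ is to be read as $0$ if $m=2$.

\begin{prop}\label{P:point}
In $\Omega'$ the Hermitian part of the matrix
\[
\big(e^{G_k-G_j}R'_{jk}\big)_{j,k}-{\rm diag}(\dot G_j)
\]
is at most $C\ep\kappa+C_\ep\kappa_1$, where $C$ does not depend on $\ep$.
\end{prop}

\begin{proof}
For $m=3$ we may read the dot as $\dif_t$, with an error $O_\ep(1/r)=O_\ep(\varrho\kappa)$. For $m=2$, \eqref{Ham} gives $\dot\Psi=c_j+O(\varrho)$. In both cases
\[
\dot\Psi\simeq1,\qquad\dot\Psi/\om\leq\dot\phi/\phi\lesssim1/\om,\qquad\dot\ga=\theta/\ga+O(1),\qquad\dot\ga_j\geq-C.
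\]
With $y=\Psi/\ga_j$,
\begin{equation}\label{phij}
\dot\phi_j=\dot\om+(1-n')\dot\Psi+(yn'-n)\dot\ga_j,\qquad0\leq yn'-n\leq2 .
\end{equation}
Hence $\dot\phi_j/\phi_j\geq-C/\ga$. The derivative of $\Theta(\ga/\phi)$ is also $\geq-C/\ga$, since $\om\gtrsim\ga$ on its support. So everywhere
\begin{equation}\label{crude}
\dot G_j\geq\frac\theta{2\ga^2}-\frac C\ga-\frac{C\delta}{\om^2}.
\end{equation}
We distinguish three cases. In the first two, $\ga\leq\ep^2\sigma$; this always holds if $m=2$.

\smallskip
\emph{Case 1: $\theta\geq\ga/\ep$.} By \eqref{theta}, $\ga^2\gtrsim t\theta$ and $1/\ga\lesssim\ep\kappa$. If $A\leq\ep^2$, the claim follows from \eqref{RJ}, \eqref{off} and \eqref{crude}.

Suppose $A>\ep^2$. If $m=3$ then $\theta\leq\ep\sigma$, for otherwise
\[
A\lesssim\delta^2\theta^{-1/2}t^{-3/2}\leq\ep^{-1/2}ht^{-3/2}\leq\ep^{5/2}.
\]
So Lemma \ref{L:cross} applies, and for both values of $m$ we get $\Psi=\theta(1+O(\ep))$. Then $\ga\leq2\ep\phi$, $\chi_1=0$ and $\phi_j=\om+O(\ga)$. It follows that $G_j-G_k=O(\ep)$ and $\dot G_j\geq\theta/\ga^2-C/\ga$. The norm of $R'$ is at most $\theta/\ga^2+C/\ga$, and the claim follows.

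\smallskip
\emph{Case 2: $|\theta|\leq\ga/\ep$.} Lemma \ref{L:cross} applies if $m=3$, and in both cases $|\Psi|\lesssim\ga/\ep$. If $\om\leq\ep^{-3}\delta$, then $R$ and the negative part of $\dot G_j$ are $O_\ep(1/\delta)=O_\ep(\kappa_1)$.

Suppose $\om\geq\ep^{-3}\delta$. Then $\ga\gtrsim\ep^{-2}\delta$, $A\lesssim\ep^3$ and $\chi_1=\eta=0$. By \eqref{off} only the diagonal matters. We have
\begin{equation}\label{saddle}
\ga\dot\Psi=\ga_j(1+O(\ep)),\quad\ga\dot\ga_j=\Psi+O(\ep)(|\Psi|+\ga),\quad\ga_j\geq-\Psi-O(\ep\ga).
\end{equation}
For $m=3$ this is Lemma \ref{L:cross}. For $m=2$ it follows from \eqref{Ham} and \eqref{onesided}, since $\ga_\pm=\pm(\tau_\pm-\beta)$, the dot is $H_{\hat p}/2\tau_\pm$, and $H_{\hat p}=H_p+O(\delta)\dif_\tau$.

We claim that
\begin{equation}\label{rate}
\ga\dot\phi_j/\phi_j\geq1-O(\ep).
\end{equation}
If $y\leq1$, then $\phi_j=\phi$ and $\om\leq\ga_j(1+O(\ep))$ by \eqref{saddle}, which gives \eqref{rate}. If $y\geq1$, then \eqref{phij} and \eqref{saddle} give
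\[
\ga\dot\phi_j-\phi_j\geq\ga_j(y-1)\big((y+1)n'-n-2\big)-O(\ep\phi_j).
\]
The first term on the right is positive for $y\geq1+2\ep$, and is $O(\ep\ga_j)$ otherwise. This proves \eqref{rate}.

The derivative of $\Theta(\ga/\phi)$ is now nonnegative. Indeed, on its support $\Psi\gtrsim\ga/\ep$, so $\dot\ga/\ga\gtrsim1/\ep\ga$, whereas $\dot\phi/\phi\lesssim\ep/\ga$. Thus
\[
\dot G_j\geq\frac{\dot\ga}{2\ga}+\frac{\nu-O(\ep)}\ga .
\]
It remains to bound $\RE R_{jj}$ by the same expression, up to $O(\ep/\ga)$. For $m=2$ this is \eqref{Rjj}. For the two closest roots when $m=3$, \eqref{pair} shows that $|\hat p'(\tau_j)|/\ga$ is $1+O(\ep)$ and has $t$ derivative $O(\ep/\ga)$, so \eqref{Rjj} applies again. For the third root, $\RE R_{jj}=O(1/\sigma)=O(\ep/\ga)$. This suffices, because $\dot\ga\geq-1-O(\ep)$ by \eqref{saddle} and $\nu\geq1/2$.

\smallskip
\emph{Case 3: $m=3$ and $\ga\geq\ep^2\sigma$.} Here $R$ and the negative part of $\dot G_j$ are $O_\ep(1/\sigma)+O(\delta/\om^2)$. This is enough if $\alpha\geq\ep^2\sigma$.

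Otherwise, Taylor's formula at $t=0$ gives $|b|+\sigma|\dif_tb|\lesssim\ep\sigma^{3/2}$. Up to factors $1+O(\ep)$ we then have $\Psi=\om=\sigma$ and $\ga=2\sigma/\sqrt3$, while $\hat p'(\tau_j)$ is $-\sigma$ for the middle root and $2\sigma$ for the others. All these quantities have logarithmic $t$ derivative $(1+O(\ep))/\sigma$. In particular $A\lesssim\ep^3$, $\chi_1=0$, $\phi_j=\phi$, and $\Theta$ is constant. Therefore
\begin{equation}\label{outer}
\sigma\,\RE R_{jj}\leq\tfrac12+\max\{\mu,-\mu/2\}+O(\ep),\qquad\sigma\dot G_j\geq\tfrac12+\nu-O(\ep),
\end{equation}
and \eqref{off} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P:main} for singular $z$ and $t\geq t_0$}

Conjugate by ${\rm diag}\,\op{e^{-G_j}}$. By (C1) and (C2) this replaces $R'$ by the matrix of Proposition \ref{P:point}, up to $S(\hbar\kappa)$ with bounds depending on $\ep$. Since $\chi_1=1$ on the support of $\eta$, the first term of \eqref{extra} becomes
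\[
-\Pi+S(\delta/\om^2),\qquad\Pi=\frac\eta h\big(\sqrt{c_jc_k}\big)_{j,k}.
\]
Now $\Pi=\ell_0^*\ell_0$ for the smooth row $\ell_0=(\sqrt{\eta c_k/h})_k$. Hence $\op\Pi$ is a nonnegative operator modulo $S(\delta/\om^2)$. So far all terms in $S(\delta/\om^2)$ have bounds depending only on $\ep$.

Finally conjugate by the scalar operator $\op{e^{-G_*}}$, where
\[
G_*=C_1\ep\log(t\phi)+K\big(\arctan(\Psi/\delta)-\alpha/\sigma\big).
\]
In $\Omega'$ we have $\dot G_*\geq c\,C_1\ep\kappa+cK\kappa_1-O_K(\varrho\kappa)$. For $m=3$ this uses $\Psi\leq2\sigma$, which gives $\dif_t\arctan(\Psi/\delta)\geq\delta/4\om^2$. The conjugation subtracts ${\rm diag}(\dot G_*)$ from the generator. It changes $\Pi$ by the anti-Hermitian term $ih\{G_*,\Pi\}$ and a term in $S(\hbar^2M^2\kappa)=S(\hbar\kappa)$. All other changes also lie in $S(\hbar\kappa)$, with bounds depending on $\ep$ and $K$.

Choose $C_1$ independent of $\ep$, then $K$ large, then $M$ large and $\varrho$ small. The generator becomes $i\Lambda/h+B$, where $\RE\op B$ is a nonpositive operator plus $\op{B_0}$, with $B_0\in S(\kappa)$ and $B_0\leq-\ep\kappa$ in $\Omega'$. Let $\chi_0\in C_0^\infty(\Omega')$, $0\leq\chi_0\leq1$, equal $1$ on $\Omega$. Replacing $B_0$ by $\chi_0B_0-(1-\chi_0)\kappa$ is a negligible change in $\Omega$, and then (C3) gives $\op{B_0}\leq0$. Since $\kappa\lesssim h^{-1/2}t^{-3/4}$, this proves (b).

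Let $\cN$ be the product of all the transformations. Then $\cN\in S_{1/2}(h^{-C\ep}e^{-G_j})$ and $\cN^{-1}\in S_{1/2}(e^{G_j}/\ga)$. By \eqref{size} and $\nu\geq1/2$,
\[
e^{G_j}/\ga\simeq\phi^\nu\max\{\ga,\phi\}^{-1/2}\lesssim1 .
\]
To prove (a) it remains to bound $e^{-G_j}$ by $Ch^{-L(z)}$.

Where $\Psi\geq0$ we have $\ga,\phi\gtrsim\delta$, so
\begin{equation}\label{after}
e^{-G_j}\lesssim\delta^{-\nu-1/2}\lesssim\begin{cases}h^{-(1+2\nu)/4}\leq h^{-\nu},&m=2,\\ h^{-(1+2\nu)/3}\leq h^{-\nu-1/6},&m=3.\end{cases}
\end{equation}
Where $\Psi<0$ we have $\delta^2/2\om\leq\phi\lesssim\ga$, so $e^{-G_j}\lesssim\ga^{-1/2}\om^\nu\delta^{-2\nu}$. If $m=2$, then $\ga\gtrsim\om$ by \eqref{onesided}, and the bound is $Ch^{-\nu}$. If $m=3$, then either Lemma \ref{L:cross} gives $\ga\gtrsim\om$, or $\ga+|\theta|\gtrsim\sigma$ and \eqref{theta} gives $\ga^2\gtrsim t\sigma$. In both cases $\ga\gtrsim\om\sqrt{t/\sigma}$. Hence
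\[
e^{-G_j}\lesssim h^{-\nu}t^{-1/4}\sigma^{\nu/2-1/4}\lesssim h^{-\nu-1/6}.
\]
Taking $\ep$ small gives (a).

\smallskip
If $m=3$ and \eqref{E} holds, we run the same argument with
\[
\Psi=\sigma,\qquad\nu=\max\{1/2,\mu,-\mu/2\}.
\]
Lemma \ref{L:cross} is not needed. Indeed $\ga^2\gtrsim t\sigma$, so $1/\ga\lesssim\kappa$ and $A\lesssim ht^{-3/2}\leq\ep^3$ everywhere. Where $\ga\leq\ep^2\sigma$ we have $1/\ga\lesssim\ep\kappa$, and Proposition \ref{P:point} follows from \eqref{RJ}, \eqref{off} and \eqref{crude}. Case 3 is unchanged, by \eqref{outer}. As $\Psi>0$, \eqref{after} gives the exponent $(1+2\nu)/3=L_0(z)$.

\subsection{The remaining cases}\label{sec:end}

If $m=1$, take $\cN=I$. If $z$ is a double singular point, take $\cN=h^{-\ell}I$, $\Lambda=0$ and $B=\cA$ on $[0,t_0]=[0,h]$.

Suppose $m=2$ and $z$ is not singular, so that $\dif_ta>0$. For $t\geq t_0=h^{2/3}$ apply Lemma \ref{L:frame} with $\hat p=p$, $\ga=r=r_1=r_2=\sqrt a$, $\kappa=1/a$ and $r_0=h^{1/3}$. Formula \eqref{RJ} holds, with $\theta/\ga^2\simeq\kappa$ and $1/\ga\lesssim\varrho\kappa$. After conjugation by $\op{\ga^{-1-\ep}}$ the Hermitian part of the generator is at most $-c\ep\kappa$. This gives (a) and (b) with the exponent $(1+\ep)/3$.

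It remains to treat $0\leq t\leq t_0$ in this case and in the triple case. Constants may now depend on $\ep$. Let $\hat p^0$ be obtained from $p(0,\cdot)$ by adding $h^{2/3}$ to $a(0,\cdot)$. The proof of Lemma \ref{L:symb} shows that its roots $\tau_j^0$ satisfy \eqref{roots} with
\[
r_0=r=r_1=h^{1/3},\quad r_2=(a(0,\cdot)+h^{2/3})^{1/2},\quad\ga=r_1r_2^{m-2},\quad\kappa=h^{-2/3}.
\]
The symbol of $P$ is $\hat p^0+hq$ with $q_l\in S(h^{-2/3}\ga r_2^{-l})$. Let $N^0$ be the matrix of Lemma \ref{L:frame}, and put $\cN=h^{-\ell}\op{N^0}$. Then $B\in S(h^{-2/3})$ on an interval of length $O(h^{2/3})$, which gives (b). Also $\cN^{-1}\in S(h^\ell/\ga)\subset S(1)$.

Finally, at $t=t_0$ we have $\tau_j-\tau_j^0=O(h^{1/3})$. Indeed, after scaling by $r_2$ the two polynomials stay away from triple roots and differ by $O(h^{2/3}/r_2^2)$. Since the roots have gradients in $S_{1/2}(1)$, we get $N_{jl}-N^0_{jl}\in S_{1/2}(\ga r_2^{-l})$. Thus $\op N\op{N^0}^{-1}\in S_{1/2}(1)$, which is the condition at $t_0$ in (a). Proposition \ref{P:main} is proved.\qed

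\section{Proof of Theorem \ref{T1}}\label{sec:proof}

\subsection{Microlocal solution operators}

Let $\cU(t,t')$ be the propagator of the generator in Proposition \ref{P:main}, including the jump $\cN(t_0+)\cN(t_0-)^{-1}$ at $t_0$. By (b), $\|\cU\|\leq C$.

\begin{lem}\label{L:local}
Let $f_1,f_2\in C_b^\infty$ have supports at positive distance, and let $N_1>0$. If $T$ is small, then $\|\op{f_1}\cU(t,t')\op{f_2}\|\leq Ch^{N_1}$ for $0\leq t'\leq t\leq T$.
\end{lem}

\begin{proof}
Take a real $\Phi\in C_b^\infty$ equal to $0$ near ${\rm supp}f_1$ and to $N_1+1$ near ${\rm supp}f_2$. The operator $Z=\op{h^\Phi}$ has an inverse in $S_{1/2}(h^{-\Phi})$. By (C1), conjugation by $Z$ changes the generator by an operator of norm $O(t^{-3/4}|\log h|)$, and it leaves the jump bounded. Hence $\|Z\,\cU Z^{-1}\|\leq Ch^{-CT^{1/4}}$. Since $\op{f_1}Z^{-1}=O(1)$ and $Z\op{f_2}=O(h^{N_1+1})$, the lemma follows.
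\end{proof}

Now let $P$ be the original operator, and let $X_0=(0,\xi_0)$ with $\xi_0\neq0$. Near $(0,X_0)$ write $p=\prod p^{(j)}$, with one monic factor for each distinct root. The factors are coprime. So the symbolic calculus gives, for each $j$, a factorization $h^mP=P_jQ_j$ modulo operators negligible near $X_0$, where $P_j$ is monic with principal symbol $p^{(j)}$. There is a similar factorization in the opposite order.

The map $\mathbf u\mapsto((hD_t)^lQ_ju)_{j,\,l<\deg p^{(j)}}$ is elliptic at $(0,X_0)$, again by coprimality. We make it invertible by changing it away from $X_0$. Near $X_0$ it transforms the system of $h^mP$ into the direct sum of the systems of the $P_j$. At a singular point, $F_p$ and $P_{sub}$ are those of $P_j$ multiplied by the same nonzero real number.

Let $\bar\tau_j(t,X)$ be the mean of the roots of $p^{(j)}$, extended to a real $C_b^\infty$ symbol. Let $Y_j(t)$ be the unitary propagator of $hD_t-\op{\bar\tau_j}$ with $Y_j(0)=I$. By Egorov's theorem, which holds modulo $O(h^2)$ for Weyl symbols, $Y_j^{-1}P_jY_j$ has the form \eqref{red}. The numbers $\nu(z)$, $\mu(z)$ and condition \eqref{E} are unchanged, and $Y_j(t)$ moves microsupports by $O(t)$.

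Fix $\ell_1$ with $L_*<\ell_1<\ell$. Apply Proposition \ref{P:main} to each block, and transform $\cN(t)^{-1}\cU(t,t')\cN(t')$ back to the original unknowns. We obtain a neighborhood $\Omega$ of $X_0$ and operators $\cV(t,t')$ with
\[
\cV(t,t)=I,\qquad\|\cV(t,t')\|\leq Ch^{-\ell_1}.
\]
They form the propagator of a system which differs negligibly in $\Omega$ from that of $h^mP$. They also satisfy Lemma \ref{L:local}. The blocks form a direct sum, so their losses do not add.

\subsection{Patching}

Write $Pu=f$ as a differential system $(\dif_t-\mathbf A)\mathbf v=\mathbf f$ for $\mathbf v=(D_t^lu)_{l<m}$, and let $H^{(s)}=\prod_lH^{s+m-1-l}$. At frequencies $\simeq1/h$ the norm of $\mathbf v$ in $H^{(s)}$ is comparable to $h^{1-m-s}\|\mathbf u\|$.

Cover $\{x=0,\ 1/2\leq|\xi|\leq2\}$ by finitely many of the sets $\Omega$. Let $\vartheta\in C_0^\infty(\R^d)$ have small support and equal $1$ near $0$. A dyadic partition of unity gives $f_i\in C_0^\infty(\Omega_i)$ such that $\sum_i\sum_{h=2^{-k}}f_i(x,hD)=\vartheta$ modulo a smoothing operator, where $k$ runs over large integers. Choose $g_i\in C_0^\infty(\Omega_i)$ equal to $1$ near ${\rm supp}f_i$, and put
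\[
E=\sum_{i,h}g_i(x,hD)\cV_if_i(x,hD),\qquad E'=\sum_{i,h}f_i(x,hD)\cV_ig_i(x,hD).
\]
Here $\cV_i$ is written in the unknown $\mathbf v$. Since $\ell>\ell_1$, both series converge in norm from $H^{(s)}$ to $H^{(s-\ell)}$, for every $s$. After adding constant smoothing operators, $E(t,t)=E'(t,t)=\vartheta$. Put
\[
{\mathcal R}=(\dif_t-\mathbf A(t))E,\qquad{\mathcal R}'=\dif_{t'}E'+E'\mathbf A(t').
\]
Up to $O(h^\infty)$, each term of these series contains the commutator of $\mathbf A$ with $g_i$, whose microsupport is disjoint from ${\rm supp}f_i$. By Lemma \ref{L:local} it is $O(h)$ if $T$ is small. So ${\mathcal R}$ and ${\mathcal R}'$ are bounded on every $H^{(s)}$, with $T$ independent of $s$.

If $\vartheta\mathbf v=\mathbf v$, then
\[
\mathbf v(t)=E'(t,t')\mathbf v(t')+\int_{t'}^t\big(E'(t,y)\mathbf f(y)+{\mathcal R}'(t,y)\mathbf v(y)\big)dy,
\]
and Gronwall's inequality in $H^{(s-\ell)}$ gives \eqref{est}.

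For existence, let $\mathbf v_0$ be the Cauchy data, and solve the Volterra equation
\[
\mathbf g(t)+\int_{t'}^t{\mathcal R}(t,y)\mathbf g(y)dy=\mathbf f(t)-{\mathcal R}(t,t')\mathbf v_0
\]
in $L^1((t',T);H^{(s)})$. Then $\mathbf v=E(t,t')\mathbf v_0+\int_{t'}^tE(t,y)\mathbf g(y)dy$ solves the Cauchy problem where $\vartheta=1$, and has the required bound. Its first component, multiplied by a cutoff supported in that set, is the solution $u$. This proves Theorem \ref{T1} and the upper bound in Theorem \ref{T3}.\qed

\section{Lower bounds}\label{sec:lower}

\subsection{Proof of Theorem \ref{T3}}

Write $h^mP=QP_z$ near $X_0$, where $P_z$ is the cubic block. Reduce $P_z$ to \eqref{red} with $e=1$ as above. Fix small $\ep,c>0$, put $t_1=h^{2/3-\ep}$ and $t_2=h^\ep$, and consider the region
\[
t_1\leq t\leq t_2,\qquad|X-X_0|\leq c\sqrt t .
\]
There $a=t(1+O(c))$ and $|b|+t|\dif_tb|\lesssim ct^{3/2}$. The roots are simple and lie in $\cC(t^{1/2})$, and $ht^{-3/2}\leq h^{3\ep/2}$. So for each root $\tau_j$ the usual recursion gives a symbol
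\[
\lambda\sim\tau_j+\sum_{i\geq1}h^i\lambda_i,\qquad\lambda_i\in\cC(t^{1/2-3i/2}),
\]
such that $hD_t-\op\lambda$ is a right factor of $P_z$ in this region, modulo $O(h^\infty)$. The first step of the recursion gives
\[
\RE(i\lambda_1)=\frac{\IM P_{sub}}{p'(\tau_j)}-\frac12\big(\log|p'(\tau_j)|\big)^{\textstyle\cdot}=\frac{\chi_*+O(c)}t .
\]
Here $\chi_*=\mu-1/2$ for the middle root and $\chi_*=-(1+\mu)/2$ for the other two.

With the cutoff $\chi(4|X-X_0|/c\sqrt t)$, interpolate between $\lambda$ and $-ih\chi_*/t$, to define $\lambda$ for all $X$. Solve $hD_tu=\op\lambda u$, where $u(t_1)$ is the normalized Gaussian coherent state at $X_0$. The Hermitian part of $\op{i\lambda/h}$ is $(\chi_*+O(c))/t$. Hence $\|u\|\simeq1$ on $[t_1,2t_1]$, and
\[
\|u(t_2)\|\geq(t_2/t_1)^{\chi_*-Cc}.
\]

We check that $u$ stays in the region. Let $Z_i$ be the quantizations of the components of $X-X_0$, and put $M_k=\sum\|Z_{i_1}\cdots Z_{i_k}u\|$. An $i$-fold commutator of $\op\lambda$ with these operators has norm $O(h^it^{(1-i)/2})=O(h^{(i+1)/2})$. Thus
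\[
M_k'\leq\frac CtM_k+C_k\sum_{i\geq1}h^{(i-1)/2}M_{k-i},
\]
with $C$ independent of $k$. By induction $M_k\leq C_k(t/t_1)^C(t+h^{1/2})^k$. Since $t+h^{1/2}\leq2h^{\ep/2}\sqrt t$, the function $u$ is $O(h^\infty)$ microlocally in $|X-X_0|\geq c\sqrt t/8$. So $P_zu=O(h^\infty)$.

Let $u_1=(1-\chi(t/t_1))u$, extended by zero for $t\leq t_1$. On $[t_1,2t_1]$ each $hD_t$ costs a factor $O(t_1^{1/2})$. Hence $P_zu_1$ and its $hD_t$ derivatives are $O(t_1^{3/2})$ there, and they are $O(h^\infty)$ elsewhere. Undo the unitary conjugation, cut off near $X_0$, and apply \eqref{est} with an admissible $\ell$. We obtain
\[
h^\ell\|u(t)\|\lesssim t_1^{5/2}/h=h^{2/3-5\ep/2},\qquad2t_1\leq t\leq t_2 .
\]
Take $t=2t_1$ and $t=t_2$, and let $\ep,c\to0$. This gives $\ell\geq2/3$ and $\ell\geq\frac23(1+\chi_*)$, that is, $\ell\geq L_0(z)$.\qed

\subsection{Proof of Theorem \ref{T2}}

The symbol $p=(\tau-\xi_1)(\tau^2-t|\xi|^2)$ is hyperbolic for $t\geq0$. Its singular points on $t=0$ are given by $\tau=\xi_1=0$. They are triple, with $e=|\xi|^2$ and $P_{sub}=-i\mu|\xi|^2$. By Theorems \ref{T1} and \ref{T3}, it remains to show that an admissible $\ell$ satisfies $\ell\geq\mu+1/6$ when $\mu>1/2$.

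Put $k=\mu+1/2>1$. Fix small $t_*>0$ and $0<c<\sqrt{t_*}$. Let $|\xi|=\lambda\to\infty$ with $\xi_1=c\lambda$. With $\om_1=e^{-i\pi/6}$, $\om_2=i$ and $\om_3=e^{7i\pi/6}$, define
\[
I_j(t)=\int_0^{\infty\om_j}e^{i\lambda\varphi}(c-y)^{-k}dy,\qquad\varphi=ty-y^3/3,\qquad v=\sum_j\om_jI_j,
\]
where the power is cut along $[c,\infty)$. Integrate by parts. The boundary terms at $0$ cancel because $\sum\om_j=0$, and we find
\[
(D_t-c\lambda)(D_t^2-t\lambda^2)v=ik\lambda^2v .
\]
So $ve^{ix\cdot\xi}$ is annihilated by $P$. Since also $\sum\om_j^2=0$, the terms of size $\lambda^{-1/3}$ in $v(0)$ cancel, and
\[
\lambda^{-l}D_t^lv(0)=O(\lambda^{-2/3}),\qquad l=0,1,2 .
\]

Now let $t=t_*$. On the path of $I_2$ we have $\IM\varphi\geq|y|^3/3$, so $I_2=O(1)$. Deform the path of $I_3$ into $[0,-\sqrt t]$ followed by the ray $-\sqrt t+s\om_3$, $s\geq0$. On this ray $\IM\varphi\geq s^3/3$, so $I_3=O(1)$. Deform the path of $I_1$ into $[0,\sqrt t]$, passing below $c$, followed by the ray $\sqrt t+s\om_1$. Everything outside a neighborhood of $y=c$ contributes $O(1)$. At $y=c$ we have $\dif_y\varphi=t-c^2>0$, and
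\[
\Big|\int e^{i\lambda y}(y-i0)^{-k}dy\Big|=\frac{2\pi}{\Gamma(k)}\lambda^{k-1}.
\]
Taking $\varphi$ as a new variable near $c$, we conclude that $|v(t_*)|\simeq\lambda^{k-1}$.

Let $\vartheta\in C_0^\infty(\R^2)$ have small support and integral $1$. By Theorem \ref{T1} there is a smooth local solution of $Pu=0$ with data $D_t^lu(0)=\vartheta e^{ix\cdot\xi}D_t^lv(0)$. The coefficients are analytic, so by Holmgren's theorem $u$ has support in a fixed compact subset of $U$ for $t\leq t_*$, if $t_*$ is small. Its Fourier transform at $\xi$ solves the same ordinary differential equation as $v$, with the same data, and so equals $v$. By \eqref{est},
\[
\lambda^{2-\ell}|v(t_*)|\lesssim\|u(t_*)\|_{(-\ell)}\lesssim\|u(0)\|_{(0)}\lesssim\lambda^{4/3}.
\]
Hence $\ell\geq k-1/3=\mu+1/6$.\qed

\begin{thebibliography}{99}
\bibitem{BBP} E.~Bernardi, A.~Bove and V.~Petkov, Cauchy problem for effectively hyperbolic operators with triple characteristics of variable multiplicity, J. Hyperbolic Differ. Equ. 12 (2015), 535--579.
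\bibitem{DW} M.~Dreher and I.~Witt, Energy estimates for weakly hyperbolic systems of the first order, arXiv:math/0311027.
\bibitem{I} V.~Ivrii, Sufficient conditions for regular and completely regular hyperbolicity, Trans. Moscow Math. Soc. 33 (1978), 1--65.
\bibitem{IP} V.~Ivrii and V.~Petkov, Necessary conditions for the Cauchy problem for non-strictly hyperbolic equations to be well-posed, Russian Math. Surveys 29:5 (1974), 1--70.
\bibitem{Iw} N.~Iwasaki, The Cauchy problem for effectively hyperbolic equations (general cases), J. Math. Kyoto Univ. 25 (1985), 727--743.
\bibitem{Me} R.~Melrose, The Cauchy problem for effectively hyperbolic operators, Hokkaido Math. J. 12 (1983), 371--391.
\bibitem{N1} T.~Nishitani, Local energy integrals for effectively hyperbolic operators I, II, J. Math. Kyoto Univ. 24 (1984), 623--658 and 659--666.
\bibitem{N2} T.~Nishitani, Cauchy problem for operators with triple effectively hyperbolic characteristics: Ivrii's conjecture, arXiv:2101.00577.
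\bibitem{N3} T.~Nishitani, A direct energy estimates for effectively hyperbolic operators, arXiv:2108.03546.
\bibitem{NP} T.~Nishitani and V.~Petkov, Cauchy problem for effectively hyperbolic operators with triple characteristics, arXiv:1706.05965.
\bibitem{NP2} T.~Nishitani and V.~Petkov, Cauchy problem for hyperbolic operators with triple effective characteristics on the initial plane, Osaka J. Math. 57 (2020), 597--615.
\bibitem{O} O.~A.~Oleinik, On the Cauchy problem for weakly hyperbolic equations, Comm. Pure Appl. Math. 23 (1970), 569--586.
\bibitem{Y} K.~Yagdjian, The Cauchy Problem for Hyperbolic Operators, Akademie Verlag, Berlin, 1997.
\bibitem{Z} M.~Zworski, Semiclassical Analysis, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
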